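\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Short proofs for Nosal graphs: Books and $4$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph whose spectral radius $\lambda$ is large compared with its number of edges $m$ must contain many small subgraphs. We give short, self-contained proofs of three theorems of Li, Liu and Zhang of this type.
\begin{itemize}
\item If $\lambda>\sqrt m$, then some edge lies in more than $\lambda/3$ triangles. The sharp constant is due to Zhao, You, Zeng and Zhang. We obtain it from a single application of inclusion--exclusion to a random clique.
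\item If $\lambda^2>(1-\frac1r)2m$, then some $r$-clique has more than $\frac{\lambda}{3(r-1)}$ common neighbors. For every $r$, this is within a factor $3$ of optimal.
\item If $\lambda>\sqrt m$, then there are at least $\frac18m^2-O(m^{15/8})$ cycles of length four.
\end{itemize}
No theorem of extremal graph theory is used, not even Nosal's.
\end{abstract}

\section{Introduction}

This paper concerns the subgraphs that are forced by a large spectral radius. Let $G$ be a graph with $n$ vertices, $m$ edges and spectral radius $\lambda(G)$. Nosal \cite{Nos} proved that $G$ has a triangle whenever $\lambda(G)>\sqrt m$. Following Li, Liu and Zhang \cite{LLZ}, we call a graph satisfying this inequality \textbf{Nosal}. Since $\lambda(G)\ge 2m/n$, all graphs with $m>n^2/4$ are Nosal, so Nosal's theorem contains Mantel's theorem.

Li, Liu and Zhang \cite{LLZ} settled three supersaturation problems in this setting, on books, generalized books and $4$-cycles. Our first aim is a simpler proof of their theorem on books. We then give short proofs of the other two theorems. When we describe the arguments of \cite{LLZ}, we refer to its first arXiv version.

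\subsection{Books in Nosal graphs}

The \emph{booksize} $bk(G)$ is the largest number of triangles on one edge of $G$. Edwards (unpublished) and Khad\v{z}iivanov and Nikiforov \cite{KN} showed that $m>n^2/4$ implies $bk(G)>n/6$; see also \cite{BN}. For Nosal graphs, Nikiforov \cite{Nik21} obtained a lower bound of order $m^{1/4}$, and Li and Peng \cite{LP} conjectured that the true order is $\sqrt m$. The conjecture was proved in \cite{LLZ} with the constant $\frac1{144}$, which became $\frac1{24}$ in the journal version. Zhai, Li and Lou \cite{ZLL} raised it to $\frac19$, and Chen, Li and Tang \cite{CLT} to $\frac14$. Finally, Zhao, You, Zeng and Zhang \cite{ZYZZ} reached $\frac13$, matching a construction in \cite{LLZ}.

\begin{theorem}[\cite{LLZ,ZYZZ}]\label{thm:book}
Every $m$-edge Nosal graph $G$ satisfies
\[ bk(G)>\tfrac13\lambda(G)>\tfrac13\sqrt m. \]
For every large $m$, some $m$-edge Nosal graph has booksize at most $(\frac13+o(1))\sqrt m$.
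\end{theorem}

The simplest earlier proof known to us is that of \cite{ZYZZ}, in the form given by Li, Liu and Ning \cite{LLN}. It compares two sums weighted by the Perron vector, one over triangles and one over pairs consisting of an edge and a common non-neighbor of its ends. The comparison uses an identity between the two sums and a charging inequality, which is checked according to the number of neighbors that a vertex has in a triangle. Our proof needs neither the second sum nor these two relations. It takes the expectation of one elementary inequality.

Nikiforov \cite{Nik02} extended Nosal's theorem by showing that $\lambda^2(G)>(1-\frac1r)2m$ forces a copy of $K_{r+1}$. Let $bk_r(G)$ be the largest number of common neighbors of an $r$-clique of $G$, so that $bk_2(G)=bk(G)$. This is the largest $k$ for which $G$ contains the \emph{generalized book} $K_r\vee I_k$. The second theorem of \cite{LLZ} says that Nikiforov's condition implies $bk_r(G)=\Omega_r(\sqrt m)$. Its proof combines Erd\H{o}s's theorem on joints \cite{Erd69}, a random blowup, the Kim--Vu inequality and the Kruskal--Katona theorem. We deduce it from Theorem \ref{thm:book} by induction, with an explicit constant.

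\begin{theorem}\label{thm:general}
Let $r\ge2$. Every $m$-edge graph $G$ with $\lambda^2(G)>(1-\frac1r)2m$ satisfies
\[ bk_r(G)>\frac{\lambda(G)}{3(r-1)}>\frac{\sqrt m}{3(r-1)}. \]
Infinitely many such graphs have $bk_r(G)<\frac{\lambda(G)}{r-1}\le\frac{\sqrt{2m}}{r-1}$.
\end{theorem}

\subsection{Quadrilaterals in Nosal graphs}

Ning and Zhai \cite{NZ} found $m^2/2000$ copies of $C_4$ in every large Nosal graph and asked for the best constant. The third theorem of \cite{LLZ} shows that it is $\frac18$. That proof depends on a bound for the maximum degree of a Nosal graph and on a structural dichotomy. Li \cite{Li} has since given a short proof of a sharper degree bound. We avoid both results and obtain a power saving in the error term.

\begin{theorem}\label{thm:C4}
The number of $4$-cycles in an $m$-edge Nosal graph is at least $\frac18m^2-O(m^{15/8})$. For every large $m$, some $m$-edge Nosal graph has only $(\frac18+o(1))m^2$ of them.
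\end{theorem}

\subsection{Our approach}

Weight the vertices by a Perron vector of total weight $1$. In a triangle-free graph, the two ends of an edge have disjoint neighborhoods. For a uniformly random edge, the expected total weight of these neighborhoods is $\lambda^2/m$, and Nosal's theorem follows. This averaging also underlies \cite[Lemma 3.1]{ZYZZ}. Our idea is to let the random edge grow into a triangle, adding each common neighbor with probability $3/\lambda$. This is possible exactly when $bk(G)\le\lambda/3$. On average, the third neighborhood pays for all the overlaps, so the conclusion $\lambda^2\le m$ survives.

For Theorem \ref{thm:general}, we pass to the neighborhood of a vertex of largest weight, in the spirit of Erd\H{o}s's proof of Tur\'an's theorem \cite{Erd70}. The idea of removing weights by a blowup is taken from \cite{LLZ}, although our blowup is deterministic. For Theorem \ref{thm:C4}, we distinguish whether the Perron vector is spread out or concentrated. A division of this kind is also used by Li, Lin, Liu and Zhang \cite{LLLZ} to count even cycles. Here the first case is one application of the Cauchy--Schwarz inequality, and the second is read off from an identity with nonnegative terms.

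\paragraph{Organization.}
Sections \ref{sec:book}, \ref{sec:general} and \ref{sec:C4} each treat one theorem, beginning with the construction. Section \ref{sec:remarks} contains some remarks and a problem.

\paragraph{Notation.}
Let $G=(V,E)$ be a finite simple graph, not necessarily connected, with adjacency matrix $A$ and $\lambda=\lambda(G)$. We use the standard bounds $2m/n\le\lambda\le\sqrt{2m}$. A vertex $v$ has neighborhood $N(v)$ and degree $d_v$. Edges are two-element sets, $E[U]$ is the set of edges inside $U\subseteq V$, and $B(e)$ is the set of common neighbors of the ends of an edge $e$. By the Perron--Frobenius theorem, $\lambda$ has a nonnegative eigenvector $\bm x\ne\bm 0$. Put $x(U)=\sum_{v\in U}x_v$. The eigenvalue equation and its sum over all vertices read
\begin{equation}\label{eq:eigen}
x(N(v))=\lambda x_v,\qquad \sum_{e\in E}x(e)=\sum_{v\in V}d_vx_v=\lambda\,x(V).
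\end{equation}

\section{Proof of Theorem \ref{thm:book}}\label{sec:book}

The upper bound comes from the prism construction in \cite{LLZ}, adjusted to cover every large $m$.

\begin{example}
Choose the integer $k$ with $9k^2<m\le9(k+1)^2$, and let $j=\lceil\sqrt{6k+3}\,\rceil$. In the triangular prism, blow up the vertices of one triangle into independent sets of size $k+j$, and the other three vertices into independent sets of size $k-j$. This gives $n=6k$ vertices and $9k^2+3j^2\ge m$ edges. Delete edges until $m$ remain. The resulting graph is Nosal because $m>n^2/4$, and its booksize is at most $k+j=(\frac13+o(1))\sqrt m$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:book}]
Suppose that $G$ is Nosal and $|B(e)|\le\lambda/3$ for every edge $e$. Scale $\bm x$ so that $x(V)=1$, and let $T=\sum_{e\in E}x(B(e))$. Choose an edge $e$ uniformly at random. Let $K=e\cup\{w\}$ with probability $3/\lambda$ for each $w\in B(e)$, and let $K=e$ with the remaining probability. Since $K$ is a clique, inclusion--exclusion gives
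\begin{equation}\label{eq:IE}
\lambda\,x(K)=\sum_{v\in K}x(N(v))\le 1+\sum_{f\in E[K]}x(B(f)).
\end{equation}
(A vertex with $j$ neighbors in $K$ is counted $j$ times on the left and $1+\binom j2\ge j$ times on the right.) By \eqref{eq:eigen}, the left side has expectation
\[ \frac\lambda m\sum_{e\in E}\Bigl(x(e)+\frac3\lambda\,x(B(e))\Bigr)=\frac{\lambda^2+3T}{m}. \]
A fixed edge $f$ lies in $K$ when $e=f$, or when $e$ is one of the $2|B(f)|$ other edges of the triangles on $f$ and the missing end of $f$ is added. Thus
\[ \Pr(f\subseteq K)=\frac1m\Bigl(1+2|B(f)|\cdot\frac3\lambda\Bigr)\le\frac3m, \]
and the right side of \eqref{eq:IE} has expectation at most $(m+3T)/m$. Hence $\lambda^2\le m$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

The upper bound is given by a Tur\'an graph with one extra edge.

\begin{example}
Add an edge to the complete $r$-partite graph with parts of size $t\ge2$. Then $\lambda\ge 2m/n>(1-\frac1r)n=(r-1)t$, and so $\lambda^2>(1-\frac1r)2m$. An $r$-clique containing the new edge has $t$ common neighbors, and any other $r$-clique has at most one. Thus $bk_r(G)=t<\lambda/(r-1)$.
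\end{example}

We need a standard consequence of the eigenvalue equation; see, e.g., \cite[Section 4]{ZYZZ}.

\begin{lemma}\label{lem:top}
Suppose that $x_u=\max_v x_v=1$, and let $U=N(u)$. Then $x(U)=\lambda$ and
\[ \lambda^2-m\le\sum_{\{v,w\}\in E[U]}(x_v+x_w-1)\le\sum_{\{v,w\}\in E[U]}x_vx_w. \]
\end{lemma}

\begin{proof}
By \eqref{eq:eigen}, we have $x(U)=\lambda$ and $\lambda^2=\sum_{v\in U}x(N(v))$. An edge $\{v,w\}$ inside $U$ contributes $x_v+x_w$ to this sum, and any other edge contributes at most $1$. This proves the first inequality. The second follows from $(1-x_v)(1-x_w)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We use induction on $r$, the case $r=2$ being Theorem \ref{thm:book}. Let $r\ge3$ and $\theta=1-\frac1{r-1}$. Scale $\bm x$ and choose $u$ and $U$ as in Lemma \ref{lem:top}. Then
\[ 2\sum_{\{v,w\}\in E[U]}x_vx_w\ge2\lambda^2-2m>\Bigl(2-\frac r{r-1}\Bigr)\lambda^2=\theta\lambda^2. \]
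Form a graph $H$ from $G[U]$ by replacing each vertex $v$ with an independent set of size $\lfloor\ell x_v\rfloor$ and each edge with a complete bipartite graph. Then $H$ has at most $\ell\lambda$ vertices, and $2e(H)>\theta\ell^2\lambda^2$ once $\ell$ is large enough. Therefore
\[ \lambda(H)\ge\frac{2e(H)}{\ell\lambda}>\theta\ell\lambda, \qquad\text{and so}\qquad \lambda^2(H)>\theta\cdot2e(H). \]
By induction,
\[ bk_{r-1}(H)>\frac{\lambda(H)}{3(r-2)}>\frac{\ell\lambda}{3(r-1)}. \]
Each vertex of $U$ has at most $\ell$ copies in $H$, and these are pairwise nonadjacent. Hence some $(r-1)$-clique of $G[U]$ has more than $\frac{\lambda}{3(r-1)}$ common neighbors in $U$. Adding $u$ to this clique completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:C4}}\label{sec:C4}

Write $\#C_4$ for the number of $4$-cycles in $G$. As in \cite{LLZ}, a large clique gives the upper bound.

\begin{example}
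For large $m$, let $s=\lceil\sqrt m\,\rceil+2$, and take the disjoint union of $K_s$ and a matching with $m-\binom s2$ edges. Then $\lambda=s-1>\sqrt m$ and $\#C_4=3\binom s4=(\frac18+o(1))m^2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:C4}]
We may assume that $m$ is large. Scale $\bm x$ so that its largest entry is $1$, and put
\[ S=x(V),\qquad Q=\sum_{v\in V}x_v^2\ge1,\qquad c_{uv}=|N(u)\cap N(v)|=(A^2)_{uv}. \]
In particular, $c_{vv}=d_v$ and $\sum_v c_{uv}x_v=\lambda^2x_u$.

\medskip\noindent\textbf{Case 1: $Q\ge m^{1/8}$.}
Counting $4$-cycles by their diagonals gives $8\,\#C_4=\sum_{u\ne v}c_{uv}(c_{uv}-1)$, where the sum is over ordered pairs. By \eqref{eq:eigen} we have $\lambda S\le2m$, so $S^2\le4m$. Since $\sqrt{c(c-1)}\ge c-1$ for every integer $c\ge0$, the Cauchy--Schwarz inequality yields
\[ Q\sqrt{8\,\#C_4}\ge\sum_{u\ne v}(c_{uv}-1)x_ux_v\ge\lambda^2Q-\sum_{v\in V}d_vx_v^2-S^2\ge mQ-6m. \]
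Thus $\#C_4\ge\frac18(1-6m^{-1/8})^2m^2$, as required.

\medskip\noindent\textbf{Case 2: $Q<m^{1/8}$.}
Let $L=\{v:x_v>\frac12\}$ and $k=|L|$, so that $k\le4Q$. Since $\lambda^2>m$, the first inequality of Lemma \ref{lem:top} shows that a vertex of weight $1$ has a neighbor in $L$. Hence $k\ge2$. We show that any two vertices of $L$ have almost $m/k$ common neighbors.

By \eqref{eq:eigen}, every vertex $u$ satisfies
\begin{align}
\sum_{\{v,w\}\in E}(1-x_v)(1-x_w)+\sum_{v\in V}(d_v-c_{uv})x_v
&=\bigl(m-\lambda S+\tfrac12\lambda Q\bigr)+\bigl(\lambda S-\lambda^2x_u\bigr)\notag\\
&\le m(1-x_u)+\tfrac12\lambda Q.\label{eq:defect}
\end{align}
All terms on the left are nonnegative. Taking $u$ with $x_u=1$, we see that the first sum is at most $\frac12\lambda Q$. In particular, at most $2\lambda Q$ edges are disjoint from $L$.

Now let $u\in L$. The Cauchy--Schwarz inequality gives $d_uQ\ge x(N(u))^2=\lambda^2x_u^2>m/4$. As $m$ is large, it follows that $d_u-\lambda x_u\ge m/(8Q)$. The edges at $u$ contribute exactly $(1-x_u)(d_u-\lambda x_u)$ to the first sum in \eqref{eq:defect}, so $m(1-x_u)\le4\lambda Q^2$. The second sum in \eqref{eq:defect} now gives
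\[ d_v-c_{uv}\le D:=9\lambda Q^2=O(m^{3/4})\qquad\text{for all }u,v\in L. \]

At least $m-D$ edges meet $L$, so some $z\in L$ has $d_z\ge m/k-D$. For all $u,v\in L$, we get
\[ c_{uv}\ge d_v-D\ge c_{vz}-D\ge d_z-2D\ge m/k-3D. \]
Since $k\le4m^{1/8}$, each pair of vertices in $L$ has at least $m/k-3D-k=(1-O(m^{-1/8}))\,m/k$ common neighbors outside $L$. Counting the $4$-cycles that alternate between $L$ and $V\setminus L$, we obtain
\[ \#C_4\ge\bigl(1-O(m^{-1/8})\bigr)\binom k2\frac{m^2}{2k^2}=\bigl(1-O(m^{-1/8})\bigr)\frac{k-1}{4k}\,m^2. \]
Finally, $\frac{k-1}{4k}\ge\frac18$ because $k\ge2$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent\textbf{Books.}
If $b=bk(G)\ge1$, the argument of Section \ref{sec:book} can be run with probability $1/b$ in place of $3/\lambda$. It then gives $(3b-\lambda)T\ge b(\lambda^2-m)$ in one step. This is the inequality that \cite{ZYZZ,LLN} reach by combining their two relations, so the shorter route loses nothing.

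The eigenvector can also be replaced by an explicit vector. Let $m\ge1$, let $\rho=\max\{\sqrt m,3\,bk(G)\}$, and let $t_v$ be the number of triangles containing $v$. Grow the random edge with probability $3/\rho$ for each common neighbor, so that $m\Pr(v\in K)=d_v+3t_v/\rho$. For a fixed vertex $z$, the expectation of $|K\cap N(z)|\le1+|E[K\cap N(z)]|$ gives
\[ \sum_{v\in N(z)}(d_v+3t_v/\rho)\le m+3t_z. \]
Thus the positive vector with entries $y_v=\rho+d_v+3t_v/\rho$ satisfies $A\bm y\le\rho\bm y$, which certifies that $\lambda(G)\le\rho$.

\medskip

\noindent\textbf{Generalized books.}
Let $\gamma_r$ be the infimum of $bk_r(G)/\lambda(G)$ over all graphs with $\lambda^2(G)>(1-\frac1r)2m$. Theorem \ref{thm:general} shows that $\frac1{3(r-1)}\le\gamma_r\le\frac1{r-1}$, and Theorem \ref{thm:book} shows that $\gamma_2=\frac13$.

\begin{problem}
Determine $\gamma_r$ for $r\ge3$.
\end{problem}

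On the way to generalized books, Li, Liu and Zhang \cite{LLZ} also find an edge lying in $\Omega_r(m^{(r-1)/2})$ copies of $K_{r+1}$. Our induction bypasses this statement, and for $r\ge3$ it reproves neither it nor the resulting count of cliques.

\end{document}
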